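\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb,booktabs}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Jis}{J_{\textsc{is}}}
\newcommand{\Jds}{J_{\textsc{ds}}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\val}{\mathrm{val}}

\begin{document}
\title{Tight bounds for reconfiguration on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In {\sc Independent Set Reconfiguration} (ISR) and {\sc Dominating Set Reconfiguration} (DSR) we are given two solutions of size $k$, and we must turn one into the other by exchanging one vertex at a time. Both problems are known to be fixed-parameter tractable on $d$-degenerate graphs. We determine the optimal dependence on $k$ and $d$, up to constant factors in the exponent. It is $d^{\Theta(k)}$ for ISR and $k^{\Theta(dk)}$ for DSR, where the lower bounds assume the Exponential Time Hypothesis. The same two expressions give, unconditionally, the worst-case length of a shortest reconfiguration sequence. Since {\sc Dominating Set} can be solved in time $2^{\Oh(dk)}n^{\Oh(1)}$ on these graphs, reconfiguring dominating sets is strictly harder than finding them, whereas for independent sets the exponent changes only by a constant factor. The algorithm for ISR comes from a structure theorem: all but $d^{\Oh(k)}$ independent sets of size $k$ lie in one component of the reconfiguration graph, within distance $3k$ of each other. A theorem of this form holds on a subgraph-closed class exactly when the class excludes a biclique. It also makes counting the components fixed-parameter tractable.
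\end{abstract}

\section{Introduction}
Suppose that we must decide whether two nodes of a graph are joined by a path, but the graph has about $n^k$ nodes and is described only by a rule. Its nodes are those $k$-element subsets of an $n$-element set that pass some test, and two nodes are adjacent when they differ by one exchange. Breadth-first search needs time roughly $n^k$. To do better we have to understand the shape of the graph. Does it consist of one well-connected piece and a few exceptions, or is it a maze?

There is a second way to look at this. Finding even one subset that passes the test is a search problem, with a complexity of its own. Is navigating among the solutions any harder than finding one, and if so, by how much?

These are the basic questions of the reconfiguration framework; see the surveys~\cite{H13,BMNS24}. The best studied tests ask for an independent set or a dominating set of a graph. Without restrictions on the graph, both reconfiguration problems are XL-complete parameterized by $k$~\cite{BGS21}. Lokshtanov, Mouawad, Panolan, Ramanujan, and Saurabh~\cite{LMPRS} showed that sparsity helps. They gave fixed-parameter algorithms for independent sets in degenerate and nowhere-dense graphs, and for dominating sets in graphs with no $K_{d,d}$ subgraph. They asked whether the first result extends to $K_{d,d}$-free graphs, and whether reconfiguration can be intractable on a class where search is tractable. Bousquet, Mary, and Parreau~\cite{BMP17} proved the extension, and Bousquet, De Meyer, and Pierron~\cite{BDP26} recently obtained a kernel of size $\Oh(k^{3d})$. Intractability on sparse graphs does occur for dominating sets when exchanges must follow edges~\cite{BDMMP25}. For the two problems of~\cite{LMPRS}, however, search and reconfiguration are both tractable on all biclique-free classes. Any difference between them there has to be sought in the running time.

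\paragraph{Overview of our results.}
A {\em jump} replaces one vertex of a set by a vertex outside the set. We consider the following problems.

\medskip\noindent
\begin{tabular}{ll}
\multicolumn{2}{l}{{\sc Independent Set Reconfiguration (ISR)}}\\
{\bf Input}: & A graph $G$ and independent sets $I_s,I_t$ of size $k$\\
{\bf Question}: & Can $I_s$ be turned into $I_t$ by jumps that keep the set independent?
\end{tabular}

\medskip\noindent
\begin{tabular}{ll}
\multicolumn{2}{l}{{\sc Dominating Set Reconfiguration (DSR)}}\\
{\bf Input}: & A graph $G$ and dominating sets $D_s,D_t$ of size $k$\\
{\bf Question}: & Can $D_s$ be turned into $D_t$ by jumps that keep the set dominating?
\end{tabular}

\medskip
On $d$-degenerate graphs, searching through the kernels of~\cite{LMPRS,BDP26} takes time $k^{\Oh(dk)}$ for ISR and $k^{\Oh(d^2k)}$ for DSR, ignoring polynomial factors. The search problems have faster algorithms. Folklore branching finds an independent set in time $(d+1)^k$. Jones et al.~\cite{JLRSS17}, improving on Alon and Gutner~\cite{AG09}, find a dominating set in time $2^{\Oh(dk)}$. We show that the gap can be closed for ISR and cannot be closed for DSR.

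\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
$d$-degenerate graphs & search (known) & reconfiguration & worst-case distance\\
\midrule
independent sets & $(d+1)^k$ & $d^{\Theta(k)}$ (Thms.~\ref{thm:giant}, \ref{thm:is-eth}) & $d^{\Theta(k)}$ (Thms.~\ref{thm:giant}, \ref{thm:is-long})\\
dominating sets & $2^{\Oh(dk)}$ & $k^{\Theta(dk)}$ (Thms.~\ref{thm:ds-eth}, \ref{thm:ds-alg}) & $k^{\Theta(dk)}$ (Thms.~\ref{thm:ds-long}, \ref{thm:ds-alg})\\
\bottomrule
\end{tabular}
\end{center}

The lower bounds hold for every sufficiently large fixed $d$. Those on running time assume the Exponential Time Hypothesis (ETH), and those on distance are unconditional. The bounds for DSR are tight on $K_{d,d}$-free graphs as well.

For ISR we describe the whole reconfiguration graph instead of reducing an instance. Apart from $d^{\Oh(k)}$ exceptional nodes, a number independent of $n$, it is a single cluster in which all distances are at most $3k$. The same holds on $K_{d,d}$-free graphs with $k^{\Oh(dk)}$ exceptions (Theorem~\ref{thm:giant2}). The idea of moving all tokens into a large undominated set is due to Ito, Kami\'nski, and Ono~\cite{IKO14}, and is also central to~\cite{BDP26}. What we add is that very few independent sets lack such a refuge.

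Our main technical result is the lower bound for DSR. We show that $k$ tokens in a $d$-degenerate graph can store $\Omega(dk\log k)$ bits, protect them from being altered, and run a program on them. The bits are stored as permutations, a source of hardness made standard by Lokshtanov, Marx, and Saurabh~\cite{LMS18}. A single dominating set cannot exploit this information, since the search problem is single-exponential. A sequence of dominating sets can read it one entry at a time. Synchronizing tokens through elements that they must cover together is also the principle behind the tape reconfiguration problem~\cite{BDMMP25}.

These results do not enlarge the family of classes on which the two problems are tractable, and one case remains open. On $K_{d,d}$-free graphs we do not know whether ISR is single-exponential in $k$. We also do not know whether {\em shortest} sequences can be computed within our time bounds, or how small $d$ can be in the lower bound for DSR. Our proof needs $d\ge 60$.

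\section{Preliminaries}
Graphs are finite and simple, with $n$ vertices and $m$ edges. We write $N[v]$ for the closed neighborhood of $v$, and set $N[S]=\bigcup_{v\in S}N[v]$ and $F(S)=V(G)\setminus N[S]$. Thus $F(S)$ is the set of vertices that $S$ does not dominate. We let $[q]=\{1,\dots,q\}$, take logarithms to base $2$ unless indicated, and assume throughout that $k,d\ge2$.

\paragraph{Sparse graph classes.}
A graph is {\em $d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. Such a graph has average degree at most $2d$. A graph is {\em $K_{d,d}$-free} if it has no subgraph, induced or not, isomorphic to $K_{d,d}$. Every $d$-degenerate graph is $K_{d+1,d+1}$-free.

\begin{proposition}[\cite{KST54}]\label{prop:kst}
A $K_{d,d}$-free graph on $n$ vertices has average degree at most $2n^{1-1/d}+d$.
\end{proposition}

\begin{proposition}\label{prop:common}
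If $W$ is a set of $d$ vertices in a $K_{d,d}$-free graph, then $|\bigcap_{w\in W}N[w]|\le 2d-1$.
\end{proposition}
\begin{proof}
At most $d-1$ vertices outside $W$ are adjacent to all of $W$. \qed
\end{proof}

\paragraph{Parameterized complexity.}
A problem is {\em fixed-parameter tractable} if it can be solved in time $f(k)n^{\Oh(1)}$. ETH states that, for some $\gamma>0$, {\sc 3-Sat} on $N$ variables cannot be solved in time $\Oh(2^{\gamma N})$. We use one standard consequence, which follows from the sparsification lemma~\cite{IPZ01} and the linear reductions of~\cite{GJS76}.

\begin{proposition}\label{prop:eth}
Assuming ETH, there is $\delta>0$ such that {\sc 3-Coloring} on $N$-vertex graphs of maximum degree $4$ cannot be solved in time $2^{\delta N}N^{\Oh(1)}$.
\end{proposition}

\paragraph{Reconfiguration.}
The graph $\Jis(G,k)$ has a {\em node} for each independent set of $G$ of size $k$, and two nodes are adjacent if they differ by a jump. The graph $\Jds(G,k)$ is defined in the same way for dominating sets. We call the elements of a solution its {\em tokens}. In~\cite{LMPRS} a jump is written as two steps, a deletion and an addition. This leaves reachability unchanged and doubles all distances.

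\section{Independent set reconfiguration}

\subsection{Graphs of bounded degeneracy}
We proceed in two stages. First we show that all independent sets which leave many vertices undominated are close to each other. This needs only a weak form of sparsity. Then we count the remaining independent sets.

\begin{definition}
Let $T$ be a positive multiple of $4k$. A graph $G$ is {\em $T$-thin} if $G[U]$ has average degree at most $|U|/(32k)$ whenever $|U|\ge T$. An independent set $I$ of size $k$ is {\em free} if $|F(I)|\ge T$, and {\em trapped} otherwise.
\end{definition}

\begin{lemma}\label{lem:free}
In a $T$-thin graph, any two free sets are at distance at most $3k$ in $\Jis(G,k)$.
\end{lemma}
\begin{proof}
Let $I$ and $I'$ be free. Choose $U\subseteq F(I)$ and $U'\subseteq F(I')$ of size $T$, and let $W=U\cup U'$. The degrees in $G[W]$ sum to at most $(2T)^2/(32k)=T^2/(8k)$. Hence at most $T/2$ vertices have degree at least $T/(4k)$ in $G[W]$. Call the other vertices of $W$ {\em light}.

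We pick $k$ light vertices from $U$ and then $k$ from $U'$, each outside the closed neighborhoods of those picked before. A light vertex has at most $T/(4k)$ vertices in its closed neighborhood in $G[W]$. So at each step at most $T/2+(2k-1)T/(4k)<T$ vertices of $W$ are unavailable, and the choice is possible.

We obtain sets $A\subseteq U$ and $A'\subseteq U'$ of size $k$ such that $I\cup A$, $A\cup A'$, and $A'\cup I'$ are all independent. Two $k$-subsets of an independent set are at distance at most $k$. \qed
\end{proof}

\begin{lemma}\label{lem:list}
Let $G$ be $T$-thin and let $\mathcal T$ be the family of its trapped sets. Every component of $\Jis(G,k)$ has diameter at most $|\mathcal T|+3k$. Given $\mathcal T$, we can solve ISR and count the components of $\Jis(G,k)$ in time $\bigl((|\mathcal T|+1)^2+\binom{2T}{k}\bigr)\cdot\Oh(k(n+m))$.
\end{lemma}
\begin{proof}
On a shortest path, the first and the last free node are at distance at most $3k$ by Lemma~\ref{lem:free}. All nodes before the first and after the last are trapped. This proves the bound on the diameter.

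Form a graph $Q$ from $\Jis(G,k)$ by identifying all free nodes into one node $\ast$. By Lemma~\ref{lem:free}, this preserves the components, so it suffices to construct $Q$. Edges between trapped sets are found by comparing all pairs. A trapped set $I$ has exactly $\sum_{u\in I}(|F(I\setminus\{u\})|-1)$ neighbors in $\Jis(G,k)$. It is adjacent to $\ast$ if and only if this number exceeds the number of its trapped neighbors.

It remains to decide whether a free set exists. If $n<2T$, we inspect all $k$-subsets. If $n\ge 2T$, then one always exists. Indeed, repeat $k$ times: pick a vertex of minimum degree in the remaining graph and delete its closed neighborhood. While at least $T$ vertices remain, each round deletes at most $n/(32k)+1$ vertices. In total at most $n/32+k\le n/2$ are deleted, so the picked vertices form a free set. \qed
\end{proof}

A $d$-degenerate graph is $T$-thin for $T=64dk$. To count its trapped sets we use the folklore branching for {\sc Independent Set}, with one extra branch that records an undominated vertex.

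\begin{lemma}\label{lem:count}
Let $G$ be $d$-degenerate and let $T=64dk$. There are at most $(300d^2)^k$ trapped sets, and they can be listed in time $d^{\Oh(k)}(n+m)$.
\end{lemma}
\begin{proof}
We build a search tree whose nodes are pairs $(S,U)$ of vertex sets, starting from $(\emptyset,V(G))$. If $|S|=k$ or $U=\emptyset$, the node is a leaf. Otherwise, fix a vertex $v\in U$ with at most $d$ neighbors in $U$, and create the following children.
\begin{itemize}
\item[(1)] For each $u\in N[v]\cap U$, a {\em choice} child $(S\cup\{u\},U\setminus N[u])$.
\item[(2)] A {\em skip} child $(S,U\setminus\{v\})$, provided that fewer than $T-1$ skips have been made on the path from the root.
\end{itemize}

Let $I$ be trapped. We follow a path along which $S\subseteq I$ and $I\setminus S\subseteq U\subseteq F(S)$. If $I$ contains a vertex $u\in N[v]\cap U$, we take the choice child for $u$. Otherwise $v$ is dominated neither by $S$ nor by $I\setminus S$. Then $v\in F(I)$, and we take the skip child. The skipped vertices are distinct and $|F(I)|\le T-1$, so this child exists. The path can end only with $S=I$.

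A path to a leaf with $|S|=k$ consists of $k$ choices and fewer than $T$ skips. The number of such leaves is therefore at most
\[
\binom{T+k}{k}(d+1)^k\le\bigl(e(64d+1)(d+1)\bigr)^k\le(300d^2)^k .
\]
The same bound applies to the nodes with any fixed numbers of choices and skips. So the tree has $d^{\Oh(k)}$ nodes, each processed in time $\Oh(n+m)$. We output those leaf sets that are trapped. \qed
\end{proof}

\begin{theorem}\label{thm:giant}
Let $G$ be $d$-degenerate. All but at most $(300d^2)^k$ nodes of $\Jis(G,k)$ are pairwise at distance at most $3k$, and every component has diameter at most $(300d^2)^k+3k$. In time $d^{\Oh(k)}(n+m)$ we can solve ISR and count the components of $\Jis(G,k)$.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:free}, \ref{lem:list}, and~\ref{lem:count}, noting that $\binom{2T}{k}\le(128ed)^k$. \qed
\end{proof}

\subsection{Graphs excluding $K_{d,d}$ as a subgraph}
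Here there may be no vertex of small degree, so we branch on vertices of large degree instead, as Alon and Gutner~\cite{AG09} do for {\sc Dominating Set}.

\begin{theorem}\label{thm:giant2}
Let $G$ be $K_{d,d}$-free. All but at most $2^k(128k)^{dk}$ nodes of $\Jis(G,k)$ are pairwise at distance at most $3k$. In time $k^{\Oh(dk)}(n+m)$ we can solve ISR and count the components of $\Jis(G,k)$.
\end{theorem}
\begin{proof}
Let $T=(128k)^d$, which is at least $64dk$. By Proposition~\ref{prop:kst}, $G$ is $T$-thin. By Lemmas~\ref{lem:free} and~\ref{lem:list}, it suffices to list at most $(2T)^k$ sets that include all trapped sets. Suppose that we know a proper subset $S$ of a trapped set $I$. We compute from $S$ at most $2T$ candidates, one of which lies in $I\setminus S$. Branching $k$ times then gives the list.

Let $U=F(S)$, so that $I\setminus S\subseteq U$. If $|U|<2T$, the candidates are the vertices of $U$. Otherwise $I\setminus S$ dominates more than half of $U$, and therefore meets
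\[
H=\{v\in U : |N[v]\cap U|\ge |U|/(2k)\}.
\]
We claim that $|H|<4dk$, so that $H$ can serve as the set of candidates. If not, take $H_0\subseteq H$ of size $4dk$, and put $h(u)=|N[u]\cap H_0|$. The average of $h$ over $U$ is at least $2d$. Using $\binom hd\ge h-d+1$ and Proposition~\ref{prop:common}, we get
\[
|U|\le\sum_{u\in U}\binom{h(u)}{d}\le(2d-1)\binom{4dk}{d}\le 2d\,(4ek)^d<2T,
\]
a contradiction. \qed
\end{proof}

Conversely, a subgraph-closed class that excludes no biclique contains $K_{t,t}$ for every $t$. For $t\ge k$, the graph $\Jis(K_{t,t},k)$ has two components with $\binom tk$ nodes each. So the biclique-free classes are exactly the subgraph-closed classes in which all but $f(k)$ nodes lie in one component.

\subsection{Lower bounds}
Both the running time and the diameter in Theorem~\ref{thm:giant} are optimal.

\begin{theorem}\label{thm:is-eth}
Assuming ETH, there is $\varepsilon>0$ such that for every $d\ge16$, ISR on $d$-degenerate graphs cannot be solved in time $d^{\varepsilon k}n^{\Oh(1)}$.
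\end{theorem}
\begin{proof}
Let $H$ be an $N$-vertex graph of maximum degree $4$, and let $b=\lfloor(\log d)/4\rfloor$. Partition $V(H)$ into $\ell=\lceil N/b\rceil$ groups of size at most $b$. We construct $G$ as follows.
\begin{itemize}
\item[(1)] For each group there is a clique, consisting of a {\em rest vertex} and one vertex for each proper $3$-coloring of the group.
\item[(2)] Colorings of different groups are adjacent if together they make an edge of $H$ monochromatic.
\item[(3)] A vertex $g$ is adjacent to all rest vertices.
\item[(4)] There is a separate $4$-cycle, with sides $\{a,a'\}$ and $\{c,c'\}$.
\end{itemize}
All vertices other than $g$ have degree at most $(4b+1)3^b\le16^b\le d$, so $G$ is $d$-degenerate. Let $k=\ell+2$. The set $I_s$ consists of the rest vertices and $a,a'$. The set $I_t$ consists of the rest vertices and $c,c'$.

Given a proper $3$-coloring of $H$, move the token in each clique to the corresponding coloring. Then jump from $a$ to $g$, from $a'$ to $c$, and from $g$ to $c'$, and return the other tokens. Conversely, any sequence from $I_s$ to $I_t$ contains a set with at most one token on the $4$-cycle. This set contains $g$ and one vertex from each clique. None of these is a rest vertex, so they form a proper coloring of $H$.

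Since $b\ge(\log d)/8$, we have $d^{\varepsilon k}\le 2^{8\varepsilon N}d^{3\varepsilon}$. The theorem follows from Proposition~\ref{prop:eth}. \qed
\end{proof}

The next construction is a bounded-degree counter built from complements of paths, in the style of Bousquet, Durain, Pierron, and Thomass\'e~\cite{BDPT23}.

\begin{theorem}\label{thm:is-long}
For every $d\ge21$ and every even $k$ there is a graph $G$ of maximum degree at most $d$ such that $\Jis(G,k)$ has a component of diameter at least $(\lfloor d/7\rfloor-1)^{k/2-1}$.
\end{theorem}
\begin{proof}
Let $p=\lfloor d/7\rfloor$. Take $k/2$ {\em levels}, each a copy of the complement of the path $1,2,\dots,3p+2$. Call the vertices $3,6,\dots,3p$ {\em marked}, and call the pairs $\{1,2\}$ and $\{3p+1,3p+2\}$ the left and right {\em end}. Join vertex $3j$ of level $i+1$ to all vertices of level $i$ outside the left end if $j$ is odd, and outside the right end if $j$ is even. The maximum degree is at most $7p$.

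An independent set of size $k$ has two consecutive vertices in each level, and a jump shifts one such pair by one place. While level $i+1$ travels from one end to the other it meets all $p$ marks, which forces level $i$ to make at least $p-1$ such trips. So a trip of the top level takes at least $(p-1)^{k/2-1}$ jumps.

Such a trip is possible. By induction on $i$, if all levels up to $i$ are at ends and level $i+1$ (if present) covers no mark, then level $i$ can make a trip that leaves the lower levels at ends. To do so, it pauses on the unmarked pair before each mark while level $i-1$ moves to the required end. \qed
\end{proof}

\section{Dominating set reconfiguration}

\subsection{Lower bounds}
We first show that DSR can simulate reachability in a huge bipartite graph whose edges are recognized by a small program. We then apply this to two programs.

Fix an integer $r\ge1$ and a prime $q$. A {\em word} is an $r$-tuple of permutations of $[q]$. A {\em memory} is a pair of words $X=(\pi_1,\dots,\pi_r)$ and $Y=(\pi_{r+1},\dots,\pi_{2r})$.

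\begin{definition}
A {\em program} is a directed acyclic multigraph with a start node $s$ and an accepting sink $t\neq s$. Each node that is not a sink has a label $(j,i)\in[2r]\times[q]$, and has $q$ outgoing arcs labeled $1,\dots,q$. For a given memory, the arc with label $a$ is {\em open} if $\pi_j(i)=a$. The program {\em accepts} the memory if the open arcs lead from $s$ to $t$. The {\em graph of the program} is the bipartite graph $\Phi$ with a copy of the set of words on each side, in which $XY$ is an edge if $(X,Y)$ is accepted.
\end{definition}

\begin{lemma}\label{lem:sim}
Let $c\ge1$ be an integer with $q\ge4c$. Suppose that we are given a program with at most $q^c$ nodes, and vertices $Y^s$ and $X^t$ on the $Y$-side and the $X$-side of its graph $\Phi$. In time $q^{\Oh(r+c)}$ we can construct an instance $(G,D_s,D_t,k)$ of DSR with the following properties.
\begin{itemize}
\item[(a)] $q\le k\le(4c+1)q$, and $G$ is $\max\{4r+3,\,8c+4\}$-degenerate.
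\item[(b)] If $Y^s$ and $X^t$ are connected in $\Phi$, then $D_s$ and $D_t$ are connected in $\Jds(G,k)$.
\item[(c)] If $\Jds(G,k)$ has a path of length $L$ from $D_s$ to $D_t$, then $\Phi$ has a walk of length at most $L$ from $Y^s$ to $X^t$.
\end{itemize}
\end{lemma}

\begin{proof}
We describe a covering game, turn it into a graph, and then prove (b) and (c).

\smallskip\noindent{\em The game.}
There are several {\em players}, each with its own family of sets. A {\em state} is a choice of one set per player such that all elements are covered. A {\em move} leads from a state to a state by changing the set of one player. The elements are
\[
\tau,\qquad z_i\ \ (i\in[q]),\qquad p_{j,a},\ y_{j,a}\ \ (j\in[2r],\ a\in[q]),\qquad e_{h,x}\ \ (h\in[4c],\ x\in\mathbb F_q).
\]
The elements $p_{j,a}$ will keep the memory in place. The elements $\tau$, $z_i$, and $y_{j,a}$ are used to read it, and the elements $e_{h,x}$ record the current node of the program.

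As in the codes of Kautz and Singleton~\cite{KS64}, identify the nodes of the program with distinct polynomials over $\mathbb F_q$ of degree less than $c$. Fix distinct $\alpha_1,\dots,\alpha_{4c}\in\mathbb F_q$, and put $\code(u)=\{e_{h,u(\alpha_h)}:h\in[4c]\}$. The codes of two distinct nodes share at most $c-1$ elements. The players are as follows.

\begin{itemize}
\item A {\em memory player} for each $i\in[q]$. For every $(a_1,\dots,a_{2r})\in[q]^{2r}$ it has the {\em silent} set
$\{z_i\}\cup\{p_{j,a_j},y_{j,a_j}:j\in[2r]\}$.
For each $j$ it also has a set that {\em speaks on layer $j$}, obtained from the silent set by removing $z_i$ and $y_{j,a_j}$ and adding $\tau$. In either case $a_j$ is its {\em position} in layer $j$.
\item A {\em pool player} $(h,x)$ for each $h\in[4c]$ and each nonzero $x\in\mathbb F_q$. Its two sets are $\{e_{h,x}\}$ and $\{e_{h,0}\}$.
\item The {\em head}. It has three kinds of sets, each with a {\em support} of one or two nodes.
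\begin{itemize}
\item {\em Node sets} $\code(u)\cup\{\tau,z_i,y_{j,a}\}$, for all $u,i,j,a$. The support is $\{u\}$.
\item {\em Arc sets} $\code(u)\cup\code(v)\cup\{z_i,y_{j,a}\}$, for each arc $uv$, where $(j,i)$ is the label of $u$ and $a$ is the label of the arc. The support is $\{u,v\}$.
\item {\em Edit sets} $\code(s)\cup\{\tau,p_{j,a},y_{j,a}\}$ for $j\le r$ and all $a$, with support $\{s\}$, and $\code(t)\cup\{\tau,p_{j,a},y_{j,a}\}$ for $j>r$ and all $a$, with support $\{t\}$.
\end{itemize}
\end{itemize}

A state {\em rests at $u$ with memory $(X,Y)$} if the following three conditions hold. Every memory player $i$ is silent, with position $\pi_j(i)$ in each layer $j$. Every pool player $(h,x)$ holds $\{e_{h,0}\}$ if $x=u(\alpha_h)$, and $\{e_{h,x}\}$ otherwise. The head holds a node set or an edit set with support $\{u\}$. In such a state the other players cover everything except $\code(u)\cup\{\tau\}$, so the head can switch freely among these sets.

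The source state rests at $s$, with $Y=Y^s$ and any fixed $X$. The target state rests at $t$, with $X=X^t$ and any fixed $Y$. In both, the head holds an edit set.

\smallskip\noindent{\em The graph.}
The graph $G$ has a vertex for each element, a vertex for each set of each player, a {\em name} vertex for each player, and two adjacent vertices $w$ and $w'$. Each set is adjacent to its elements, to the name of its player, and to $w$. Let $k$ be the number of players plus one, that is, $k=q+4c(q-1)+2$. The sets have degree at most $\max\{4r+3,8c+4\}$, and deleting them leaves only the edge $ww'$. This proves (a).

The sets of a state, together with $w$, form a dominating set of size $k$, and a move is a jump. This defines $D_s$ and $D_t$. Conversely, the names and $w'$ have $k$ pairwise disjoint closed neighborhoods. So a dominating set of size $k$ has exactly one token in each of them and no token on an element, and every jump stays within one of them. If a token sits on a name, interpret it as a fixed set of that player. A path of length $L$ from $D_s$ to $D_t$ then yields at most $L$ moves from the source state to the target state. It therefore suffices to prove (b) and (c) for the game.

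\smallskip\noindent{\em Proof of (b).}
Suppose that a state rests at $u$ and that the arc $uv$ is open because $\pi_j(i)=a$. The following moves lead to a state that rests at $v$ with the same memory.
\begin{itemize}
\item[(1)] The head takes $\code(u)\cup\{\tau,z_i,y_{j,a}\}$, and memory player $i$ speaks on layer $j$.
\item[(2)] Since $\tau$ is now covered by player $i$, the head can take the arc set of $uv$.
\item[(3)] For each $h$ such that $x=u(\alpha_h)$ and $x'=v(\alpha_h)$ differ, player $(h,x')$ moves to $\{e_{h,0}\}$ and then player $(h,x)$ moves to $\{e_{h,x}\}$. A move is omitted if $x'=0$ or $x=0$, respectively.
\item[(4)] The head takes $\code(v)\cup\{\tau,z_i,y_{j,a}\}$, and player $i$ becomes silent.
\end{itemize}
Moves are reversible. Hence we can travel between $s$ and $t$ in either direction whenever the memory is accepted.

When resting at $s$, we can exchange two positions $a$ and $a'$ in any layer $j\le r$. The head takes the edit set containing $p_{j,a}$. The memory player at $a$ moves to $a'$, and the player that was at $a'$ moves to $a$. So at $s$ we can change $X$ arbitrarily, and in the same way at $t$ we can change $Y$ arbitrarily. To follow a path in $\Phi$ from $Y^s$ to $X^t$, we alternately write its next vertex into the memory and travel to the other end of the program. A last change of $Y$ at $t$ gives the target state.

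\smallskip\noindent{\em Proof of (c).}
We begin with three observations.
\begin{itemize}
\item[(i)] {\em If the head covers no element $p_{j,a}$ of layer $j$, then the positions in layer $j$ form a permutation $\pi_j$. A move between two such states does not change $\pi_j$.}

Indeed, the $q$ memory players must cover the $q$ elements $p_{j,a}$, and each covers one. The positions of any $q-1$ of them determine the last.

\item[(ii)] {\em If the head holds an arc set, then that arc is open.}

Let the set contain $z_i$ and $y_{j,a}$. By (i), all layers are permutations. The head does not cover $\tau$, so some memory player $i'$ speaks, say on layer $j'$ from position $a'$. Only the head can then cover $z_{i'}$, so $i'=i$. No other memory player has position $a'$ in layer $j'$, so only the head can cover $y_{j',a'}$. Hence $(j',a')=(j,a)$ and $\pi_j(i)=a$.

\item[(iii)] {\em When the head moves, its old and new supports intersect.}

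For each $h$, the $q-1$ pool players $(h,x)$ leave some element $e_{h,\cdot}$ uncovered. These $4c$ elements lie in both sets of the head. There are at most four pairs consisting of a node from the old support and a node from the new one, so the codes of some pair share at least $c$ elements. The two nodes of this pair are equal.
\end{itemize}

Consider a sequence of moves from the source to the target. An {\em edit state} is a state in which the head holds an edit set. It has type $s$ or $t$ according to the support. A {\em crossing} is a part of the sequence from one edit state to the next, where the two have different types.

By (iii), a crossing has at least one interior state. By (i), all its interior states have the same memory $(X,Y)$. By (ii) and (iii), the supports of the head trace a walk between $s$ and $t$ along arcs that are open for this memory, possibly against their direction. Each node has at most one open outgoing arc, and $t$ has none. So for an open arc $uv$, the open arcs lead from $u$ to $t$ if and only if they lead from $v$ to $t$. Therefore $(X,Y)$ is accepted, and each crossing gives an edge of $\Phi$.

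By (i), a move can change $X$ only if it starts or ends in an edit state of type $s$, and it can change $Y$ only if it starts or ends in one of type $t$. Hence the first crossing has $Y=Y^s$ and the last has $X=X^t$. Moreover, consecutive crossings share their $X$ when the edit states between them have type $t$, and share their $Y$ otherwise. The types alternate, so these edges form a walk from $Y^s$ to $X^t$. There are at most $L$ crossings. \qed
\end{proof}

To write programs we use the Lehmer code. The {\em digits} of a permutation $\pi$ are
\[
\lambda_i(\pi)=|\{i'>i:\pi(i')<\pi(i)\}|,\qquad i\in[q].
\]
They give a bijection between the permutations and $\prod_{i\in[q]}\{0,\dots,q-i\}$. Reading all $rq$ digits of a word as one mixed-radix number gives a bijection $\val$ from the words to $\{0,\dots,(q!)^r-1\}$.

An algorithm that scans the memory becomes a program if we create a node for each possible content of its registers. Computing a digit takes three registers with at most $q$ values each, holding $\pi(i)$, the index $i'$, and a counter. Both programs below have $\Oh(q^6)$ nodes when $q\ge r$, with an absolute implied constant. So for large $q$ we can apply Lemma~\ref{lem:sim} with $c=7$.

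Given $d\ge60$, we take $r=\lfloor(d-3)/4\rfloor$, which is at least $d/5$. The resulting graph is $d$-degenerate, we have $k\le29q$, and for $q\ge29$,
\begin{equation}\label{eq:size}
dk\log k\le 290\,rq\log q .
\end{equation}

\begin{theorem}\label{thm:ds-long}
For every $d\ge60$ there are infinitely many $k$ for which some $d$-degenerate graph $G$ has a component of $\Jds(G,k)$ of diameter at least $k^{dk/580}$.
\end{theorem}
\begin{proof}
Let $q$ be a large prime, and accept $(X,Y)$ if $\val(Y)-\val(X)\in\{0,1\}$. To test this, scan the digits starting from the least significant one. Besides the three registers above, store the index of the digit (at most $q^2$ values), the current digit of $X$, and a constant number of flags. This takes $\Oh(q^6)$ nodes.

The graph $\Phi$ is a path through all its $2(q!)^r$ vertices. Let $Y^s$ and $X^t$ be its ends. By Lemma~\ref{lem:sim}, $D_s$ and $D_t$ are connected, and their distance is at least $(q!)^r\ge q^{rq/2}$. Now apply~\eqref{eq:size}. \qed
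\end{proof}

\begin{theorem}\label{thm:ds-eth}
Assuming ETH, there is $\varepsilon>0$ such that for every $d\ge60$, DSR on $d$-degenerate graphs cannot be solved in time $k^{\varepsilon dk}n^{\Oh(1)}$.
\end{theorem}
\begin{proof}
Let $H$ be a graph of maximum degree $4$ on $N$ vertices, where $N$ is large in terms of $d$. For a prime $q$, put $b=\lfloor\log_3(q/2)\rfloor$. Each of the first $(q-1)/2$ digits of a permutation takes more than $q/2$ values, so its $b$ lowest ternary places can hold any $b$ colors. Choose the least prime $q$ with $rb(q-1)/2\ge N$. Then every word encodes a $3$-coloring of $V(H)$, and every $3$-coloring is encoded by some word. By Bertrand's postulate, $rq\log q\le CN$ for an absolute constant $C$.

Let $Y^s$ and $X^t$ consist of identity permutations. Accept $(X,Y)$ if $Y\ne Y^s$ or if $X$ encodes a proper coloring of $H$. The first condition is tested by a direct scan. For the second, go through the at most $2N=\Oh(q^3)$ edges of $H$ and compute the colors of both endpoints. This takes $\Oh(q^6)$ nodes.

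If $H$ is not $3$-colorable, then $Y^s$ is isolated in $\Phi$. If $X$ encodes a proper coloring, then $Y^s,X,Y',X^t$ is a walk in $\Phi$ for any $Y'\neq Y^s$. By Lemma~\ref{lem:sim}, we obtain an instance of DSR that is positive if and only if $H$ is $3$-colorable. For fixed $d$ it is constructed in time polynomial in $N$. By~\eqref{eq:size}, we have $k^{\varepsilon dk}\le2^{290\,C\varepsilon N}$, so the theorem follows from Proposition~\ref{prop:eth}. \qed
\end{proof}

In particular, for every fixed $d\ge60$, {\sc Dominating Set} on $d$-degenerate graphs is solvable in time $2^{\Oh(k)}n^{\Oh(1)}$~\cite{JLRSS17}, while under ETH its reconfiguration version is not solvable in time $2^{o(k\log k)}n^{\Oh(1)}$.

\subsection{Graphs excluding $K_{d,d}$ as a subgraph}
We now match both lower bounds. It is convenient to label the tokens and to let them share vertices. A tuple in $V(G)^k$ is {\em dominating} if its entries form a dominating set, and two dominating tuples are {\em adjacent} if they differ in one coordinate.

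\begin{lemma}\label{lem:tuples}
Let $x$ be an ordering of $D_s$. Then $\Jds(G,k)$ has a path of length at most $L$ from $D_s$ to $D_t$ if and only if there is a path of at most $L$ steps through dominating tuples from $x$ to some ordering of $D_t$.
\end{lemma}
\begin{proof}
A jump changes one coordinate, which proves one direction. For the other, we maintain a set $D$ of size $k$ that contains all entries of the current tuple, starting with $D_s$. Suppose that a coordinate changes to $v$. If $v\in D$, we keep $D$. Otherwise the new tuple has at most $k-1$ entries in $D$, and we replace some other vertex of $D$ by $v$. The set $D$ is always dominating, and at the end it equals $D_t$. \qed
\end{proof}

A {\em box} is a product $B_1\times\dots\times B_k$ of nonempty vertex sets. The next lemma relies on the absence of long chains of common neighborhoods, the property used for {\sc Dominating Set} by Fabia\'nski et al.~\cite{FPST19}.

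\begin{lemma}\label{lem:boxes}
If $G$ is $K_{d,d}$-free, then the set of dominating tuples is a union of at most $k^{3dk}$ boxes, which can be computed in time $k^{\Oh(dk)}(n+m)$.
\end{lemma}
\begin{proof}
Start with the box $V(G)^k$. Call a vertex $u$ {\em secured} if $B_i\subseteq N[u]$ for some $i$. If all vertices are secured, then all tuples in the box are dominating, and we output it. Otherwise, pick a vertex $u$ that is not secured. For each $i$ with $B_i\cap N[u]\ne\emptyset$, recurse with $B_i$ replaced by $B_i\cap N[u]$. Every dominating tuple of the box survives in some branch.

Along a branch, each replacement of $B_i$ makes it strictly smaller and uses a vertex $u$ not used for $B_i$ before. After $d$ replacements we have $|B_i|\le2d-1$ by Proposition~\ref{prop:common}, so there are fewer than $3d$ replacements in all. The recursion thus has depth at most $3dk$ and at most $k$ branches at each call. Each call takes time $\Oh(k(n+m))$. \qed
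\end{proof}

\begin{theorem}\label{thm:ds-alg}
On $K_{d,d}$-free graphs, DSR can be solved in time $k^{\Oh(dk)}(n+m)$, and every component of $\Jds(G,k)$ has diameter at most $(k+1)k^{3dk}$. In particular, both bounds are $k^{\Oh(dk)}$, up to the factor $n+m$, on $d$-degenerate graphs.
\end{theorem}
\begin{proof}
Compute the boxes of Lemma~\ref{lem:boxes}. Join two boxes $B$ and $B'$ if $B_i\cap B'_i\ne\emptyset$ for all but at most one $i$. This holds exactly when some tuple of $B$ is equal or adjacent to some tuple of $B'$. Any two tuples of one box are connected within it by at most $k$ steps. So two dominating tuples are connected if and only if boxes containing them are connected, and their distance is then at most $k+1$ times the number of boxes.

By Lemma~\ref{lem:tuples}, it remains to fix an ordering of $D_s$ and test it against each of the $k!$ orderings of $D_t$. Testing whether two boxes are joined takes time $\Oh(kn)$, so the total time is $k^{\Oh(dk)}(n+m)$. \qed
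\end{proof}

\end{document}
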